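\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zeta-like Multizeta Values]{All Zeta-like Multizeta Values in Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all zeta-like multizeta values, in every depth and weight, for every function field of positive genus over $\F_q$ with a rational place at infinity. In depth more than one, the ratio of a multizeta value to the zeta value of the same weight is algebraic exactly when the tuple is $(q^n-1,(q-1)q^n,\dotsc,(q-1)q^m)$ times a power of the characteristic. Thus the family found by Lara Rodr\'iguez and Thakur is the only one, as their computations suggested.
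\end{abstract}

\maketitle

\section{Introduction}

Euler's identity $\zeta(2,1)=\zeta(3)$ raises the question of which multizeta values reduce to a single zeta value. Thakur's multizeta values \cite{T} allow one to ask this for any function field with a rational place at infinity. For $\F_q[t]$, Lara Rodr\'iguez and Thakur \cite{LT1} found several families of such `zeta-like' values. In that case one now also has a period interpretation \cite{AT}, an effective criterion in `even' weight \cite{CPY} and a basis in each weight \cite{CCM, IKLNP}.

Much less is known for other curves. A numerical search \cite{LT2} over the four rings of positive genus and class number one found just one surviving family. Chung, Ngo Dac and Pellarin \cite{CNP} proved that this family is zeta-like on every curve. We prove the converse: on any curve of positive genus, over any finite field, there is no other zeta-like value of depth more than one.

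The power sums of degree $d$ have a canonical deformation in one parameter $T$. A transcendence argument shows that a zeta-like relation of weight $w$ persists under this deformation modulo $T^w$. We then compare the sizes at infinity of the Taylor coefficients. In positive genus there is no element of degree one, so the power sums of degree one vanish. Their deformations do not vanish, and they are too large to be cancelled unless the tuple lies in the known family.

Section 2 contains the definitions, and Section 3 the earlier results and our theorems. Sections 4 and 5 develop the deformation and the estimates for it. The theorems are proved in Section 6.

\section{Notation and Basic definitions}

\begin{tabular}{l l}
$q$ & $p^f$, with $p$ prime,\\
$X$ & a smooth, projective, geometrically connected curve over $\F_q$,\\
$g$ & the genus of $X$, always assumed to be at least $1$,\\
$K$ & the function field of $X$,\\
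$\infty$, $\xi$ & a point of $X(\F_q)$, and a uniformizer $\xi\in K$ there,\\
$K_\infty$, $\C$ & $\F_q((\xi))$, and the completion of its algebraic closure,\\
$\overline K$, $\cK$ & the algebraic closures of $K$ in $\C$ and in $K_\infty$,\\
$A$ & the ring of functions regular away from $\infty$,\\
$H$ & the Hilbert class field of $A$, a subfield of $\cK$,\\
$A_{<d}$ & the space of elements of $A$ of degree (pole order) less than $d$,\\
$A_{d+}$ & the elements of $A$ of the form $\xi^{-d}+\dotsb$,\\
gap & an integer $d$, possibly negative, with $A_{d+}$ empty,\\
$\delta$ & the least positive non-gap, so that $\delta\ge2$,\\
$\tau$ & the series $z^q$, so that $\sum c_i\tau^i$ stands for $\sum c_iz^{q^i}$,\\
`even' & divisible by $q-1$.
\end{tabular}

\medskip

For a tuple $\bs=(s_1,\dotsc,s_r)$ of positive integers put
\[
S_d(k)=\sum_{a\in A_{d+}}a^{-k},\qquad
S_{<d}(\bs)=\sum_{d>d_1>\dotsb>d_r\ge0}S_{d_1}(s_1)\dotsm S_{d_r}(s_r),
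\]
and $\zeta(\bs)=\lim_d S_{<d}(\bs)\in K_\infty$. We write $\bs'=(s_2,\dotsc,s_r)$ and $w_i=s_i+\dotsb+s_r$, with $w_{r+1}=0$. The depth is $r$ and the weight is $w=w_1$. Note that $|\zeta(w)|=1$.

We call $\bs$ \emph{zeta-like} if $\zeta(\bs)/\zeta(w)\in\overline K$, the value $0$ being allowed. We call it \emph{eulerian} if $\zeta(\bs)/\tilde\pi^w\in\overline K$, where $\tilde\pi A$ is the lattice of a sign-normalized Drinfeld module of rank one. In `even' weight the two notions agree, since $\zeta(w)$ is then eulerian \cite[\S8.18]{G}. We call $\bs$ \emph{universal} if
\[
\bs=\mu\cdot\bigl(q^n-1,\ (q-1)q^n,\ (q-1)q^{n+1},\ \dotsc,\ (q-1)q^{m}\bigr)
\]
with $m\ge n\ge1$ and $\mu$ a power of $p$ (possibly $1$). In that case $\bs'$ is universal, or is `even' of depth one.

Let $\eta$ be a variable, and let $\cK'\subset\F_q((\eta))$ be the image of $\cK$ under $\xi\mapsto\eta$. Let $\cF\subset\cK((\eta))$ be the fraction field of $\cK\otimes_{\F_q}\cK'$. For $d\in\Z$ put
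\[
\chi=\chi(d)=d+1-g,\qquad \eta_d=\xi^{q^{\chi}}.
\]
Following \cite{T92, LT2}, a sequence is an \emph{F-function} if for some $R\in\cF$ it equals $R(\eta_d)$ for all large $d$. In other words, it comes from restricting a function on a product of covers of $X$ to the graphs of the powers of Frobenius.

\section{Old and new results on Zeta-like values}

For $\F_q[t]$, the universal tuples are zeta-like by \cite{LT1, Che}. So are many others, such as $(1,q-1)$, $(q-1,(q-1)^2)$, $(1,q^2-1)$ and $(1,q-1,(q-1)q,\dotsc,(q-1)q^n)$ \cite{LT1}. In positive genus, five instances of the universal family were proved in \cite{LT2}. The general case is the main theorem of \cite{CNP}, which says that $\zeta(\bs)/\zeta(w)\in H$ for every universal $\bs$ and every $A$, and gives a formula for the ratio. As far as we know, the only evidence for the converse was the numerical search of \cite{LT2}.

\begin{theorem}\label{main}
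Let $g\ge1$, and let $\bs$ have depth at least two and weight $w$. The following are equivalent.
\begin{enumerate}
\item $\bs$ is zeta-like.
\item $\bs$ is eulerian.
\item $\zeta(\bs)/\zeta(w)\in H^\times$.
\item $\bs$ is universal.
\end{enumerate}
\end{theorem}

In \cite[\S4, Remark III]{LT2} it is asked exactly when the iterated power sums are given by F-functions. Our second theorem answers this.

\begin{theorem}\label{mainII}
Let $g\ge1$. The sequence $S_{<d}(\bs)/S_d(1)^w$ is an F-function if and only if $\bs$ is universal, or is `even' of depth one.
\end{theorem}

{\bf Remarks} (1) The list does not depend on the curve. Up to multiplication by powers of $p$, zeta-like tuples of depth more than one occur only in the weights $q^N-1$, and there is exactly one in each depth $2,\dotsc,N$. In particular, their weight is always `even'.

(2) In \cite{LT2} a zeta-like ratio is required to lie in $K$. For class number one, the theorem shows that this is equivalent to algebraicity, as conjectured there. For larger class number, we do not decide when the explicit element of $H$ in \cite{CNP} lies in $K$.

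(3) Since the ratio $0$ is allowed in (1), the theorem implies that $\zeta(\bs)\neq0$ for all $\bs$. This was proved in \cite{M, SS} under conditions on the gap sequence.

\section{Interpolation and deformation of power sums}

The interpolation of power sums by F-functions goes back to Thakur \cite{T92}. The two-variable interpolation of Moore determinants and the study of its divisor are due to Anderson \cite{A}. The next two propositions are variants of this theory, and we prove them in the form we need.

Put $x_d=S_d(1)$ and $e_d(z)=z\prod_{0\ne a\in A_{<d}}(1-z/a)$. Then $x_d=1/e_d(a)$ for $a\in A_{d+}$, and logarithmic differentiation gives the standard formulas
\begin{equation}\label{std}
\begin{gathered}
e_{d+1}=(1-x_d^{q-1}\tau)e_d,\qquad
\sum_{k\ge1}S_d(k)z^{k-1}=\frac{x_d}{1-x_de_d(z)},\\
\frac z{e_d(z)}=1+\sum_{k>0\text{ `even'}}S_{<d}(k)z^k.
\end{gathered}
\end{equation}

We work on the open unit disc of $\C$, with coordinate $\kappa$ and with $\eta=-\kappa^{q-1}$. Let $\sigma$ be the substitution $\kappa\mapsto\kappa^q$, so that $\sigma\eta=\eta^q$. Fix $\kappa_*$ with $\kappa_*^{q-1}=-\xi$, and put $\kappa_d=\kappa_*^{q^\chi}$. This point lies over $\eta_d$. A meromorphic function is determined by its values at the $\kappa_d$ with $d$ large. By Weierstrass preparation, a nonzero quotient of elements of $\F_q[[\xi,\eta]]$, such as a nonzero element of $\cF$, has only finitely many zeros and poles in the disc.

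\begin{proposition}\label{interp}
There are meromorphic functions $x=c_*\kappa(1+O(\eta))$, with $c_*\neq0$, and $\alpha_i(\eta)$, such that $x$ and $e=\sum\alpha_i\tau^i$ take the values $x_d$ and $e_d$ at $\kappa_d$ for all $d\ge2g$. The functions $\sigma x/x$ and $\alpha_i/x^{q^i-1}$ lie in $\cF$.
\end{proposition}

\begin{proof}
Choose one element from each nonempty $A_{d+}$, and list them by degree as Laurent series $a_1(\xi),a_2(\xi),\dotsc$. For $N\ge g$ write
\[
\det\bigl(a_i(t_l)\bigr)_{i,l\le N}=\Theta(t_1,\dotsc,t_N)\prod_lt_l^{-g}\prod_{l<m}(t_m^{-1}-t_l^{-1}).
\]
We have $\deg a_i\le i+g-1$, with equality for $i>g$. So $\Theta$ is a symmetric power series over $\F_q$, and it is unchanged on adjoining a variable equal to $0$. Its homogeneous parts are therefore fixed polynomials in the coefficients of $\prod(1-t_lz)$. Replace this product by $\prod_{l\ge0}(1-\xi^{q^l}z)/(1-\eta^{q^l}z)$, and call the result $\Theta_*\in\F_q[[\xi,\eta]]$. If the factor $1-\xi^{q^i}z$ is omitted, call it $\Theta_i$. Note that
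\begin{equation}\label{theta}
\Theta_0(\xi,\eta)=\Theta_*(\xi^q,\eta).
\end{equation}

Let $d\ge2g$ and $n=d-g=\dim A_{<d}$. At $\eta=\eta_d$ the product reduces to $\prod_{l\le n}(1-\xi^{q^l}z)$. Now $e_d(z)$ is the Moore determinant of $a_1,\dotsc,a_n,z$ divided by its coefficient of $z$, and $x_d=1/e_d(a_{n+1})$. Put $\Pi_i=\prod_{l\ge0}(1-\eta^{q^l}/\xi^{q^i})$. Cancelling common Vandermonde factors, we find that
\begin{equation}\label{explicit}
x=c\,\kappa\,\Pi_0\frac{\Theta_0}{\Theta_*},\qquad
\alpha_i=c_i\,\frac{\Pi_i}{\Pi_0}\,\frac{\Theta_i}{\Theta_0}
\end{equation}
have the required values, for nonzero constants $c,c_i$ independent of $d$. (For $i>n$ we have $\Pi_i(\eta_d)=0$, as needed.) By \eqref{theta}, $x$ has a simple zero at $\kappa=0$.

For the last assertion, let $\Xi\in X(K)$ be the generic point, and let $^{(l)}$ denote Frobenius twists. There are a divisor $V$ of degree $0$ and a function $\mathfrak f$ on $X_{\cK}$ with $\operatorname{div}\mathfrak f=V^{(1)}-V+\Xi-\infty$. This is the shtuka function of \cite{T93}. It exists by Hensel's lemma for the Lang isogeny of the Jacobian, because $\Xi$ reduces to $\infty$. Normalize its leading coefficient at $\infty$ to be $1$. Let $V'$ be the copy of $V$ over $\cK'$. By Riemann--Roch there is a differential $\vartheta\ne0$ on $X_{\cF}$ with $\operatorname{div}\vartheta\ge V'-V+(g-2)\infty$.

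For large $d$ we specialize $\eta=\eta_d$, which turns $V'$ into $V^{(n+1)}$. Then $\omega=\vartheta/(\mathfrak f\,\mathfrak f^{(1)}\dotsm\mathfrak f^{(n)})$ vanishes to order at least $d-1$ at $\infty$, and has at most simple poles, at $\Xi,\dotsc,\Xi^{(n)}$. Its residues $\rho_i$ there are not all zero. The residue theorem for $a\omega$, with $a\in A_{<d}$, gives $\sum\rho_i\tau^i=\rho_0e_d$. With $a\in A_{d+}$, it shows that $-\rho_0/x_d$ is the coefficient of order $g-2$ in the expansion of $\vartheta$ at $\infty$, which is an F-function.

Choose $l_0$ with $\mathfrak f^{(l)}(\Xi)\ne0,\infty$ for $l>l_0$, and put $\ell_n=\prod_{l_0<l\le n}\mathfrak f^{(l)}(\Xi)$. Then $\ell_{n+1}/\ell_n$ is an F-function. So is $\rho_i\ell_{n-i}^{q^i}$, being the residue of $\vartheta/(\mathfrak f\dotsm\mathfrak f^{(i+l_0)})$ at $\Xi^{(i)}$. Hence $\sigma x/x$ and $\sigma^i(\alpha_i/x^{q^i-1})$ lie in $\cF$. Finally, $\cF=\bigoplus_{0\le l<q}\eta^l\sigma\cF$, so $\cF\cap\C((\eta^q))=\sigma\cF$ and we can remove $\sigma^i$.
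\end{proof}

Put $y=x^{q-1}$, so that $\sigma e=(1-y\tau)e$. For a meromorphic function $F$ and $d\in\Z$, define its \emph{deformation in degree $d$} by
\[
F\at d=F\bigl(\kappa_d(1-T)^{q^\chi/(q-1)}\bigr)\in\C((T^{q^\chi})).
\]
Thus $\eta\at d=\eta_d(1-T^{q^\chi})$ and $(\sigma F)\at d=F\at{d+1}$. Fractional powers of $T$ may occur. We write $v$ for the order in $T$, and $O(T^m)$ for a series of order at least $m$.

If $F$ is analytic, then $F\at d$ has bounded coefficients. The supremum $\|\cdot\|$ of their absolute values is a multiplicative norm. We write $\|\cdot\|_{<m}$ for the supremum over exponents less than $m$. We write $F\approx F_1$ if $\|F-cF_1\|<\|F\|$ for some constant $c$. A series whose norm is attained at its constant term has a bounded inverse.

\begin{proposition}\label{local}
The functions $x$ and $\alpha_i$ are analytic on the whole disc. For every $d\in\Z$ the following hold.
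\begin{enumerate}
\item The values of $x$ and $e$ at $\kappa_d$ are $x_d$ and $e_d$. We have $v(\alpha_i\at d)\ge q^i-|A_{<d}|$, and $e\at d$ vanishes on $A_{<d}$.
\item Let $Q=|A_{<d+1}|$. Then $x\at d\approx(1-T)^{Q/(q-1)}T^Q$ and $v(x\at d)=Q$ if $d$ is a gap, while $x\at d\approx(1-T)^{Q/(q-1)}$ otherwise. Moreover $\|x\at{d+1}\|=|\xi|^Q\|x\at d\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in a complete algebraically closed extension of $\C((T))$ for the valuation $v$, and let $\mathcal D=\{z:v(z)>-1\}$. For $i\ge\chi$ we have $v(\Pi_i\at d)=q^i$. By \eqref{explicit}, $v(\alpha_i\at d)\ge q^i-C_d$ for these $i$, where $C_d$ does not depend on $i$ and is $0$ for large $d$. So $e\at d$ converges on $\mathcal D$. Let $V_d$ be its space of zeros there. Since
\[
e\at{d+1}=e\at d\cdot\bigl(1-y\at d\,e\at d^{q-1}\bigr),
\]
$V_d$ has index $1$ or $q$ in $V_{d+1}$. We call $d$ a jump in the second case.

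For large $d$ we have $e\at d\equiv e_d$ modulo $T^{q^\chi}$. The Newton polygon and Hensel's lemma show that $V_d$ is congruent to $A_{<d}$ modulo $T^{q^\chi}$, element by element. As $V_d\subset V_{d'}$ for all $d'\ge d$, we get $V_d=A_{<d}$ for large $d$. So every $V_d$ is a finite subspace of $A$.

Let $e_{V_d}(z)=z\prod_{0\ne a\in V_d}(1-z/a)$. The quotient $e\at d/e_{V_d}$ has no zero on $\mathcal D$, so it differs from $1$ there by elements of positive valuation. Hence at a jump $y(\eta_d)=e_{V_d}(a)^{1-q}$ for $a\in V_{d+1}\setminus V_d$. If $d$ is not a jump, then $1-y\at d\,e\at d^{q-1}$ has no zero on $\mathcal D$. So $v(y\at d\,e\at d(z)^{q-1})>0$ there, and letting $v(z)\to-1$ gives
\begin{equation}\label{lower}
v(y\at d)\ge(q-1)|V_d|.
\end{equation}
The same argument applies along any other Frobenius orbit in the punctured disc, with $\mathcal D=\{v>0\}$. There all $V_d$ are $0$, and we get $v(y\at d)\ge0$. So $y$ and $x$ have no poles. The $\alpha_i$ are regular at $0$ because the $e_d$ converge. The relation $\alpha_i=\sigma\alpha_i+y\alpha_{i-1}^q$ then shows that they have no poles either.

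Let $N_d$ be the number of zeros of $y(\eta)$ in $|\eta|<|\eta_d|$. For large $d$ we have $N_d=1$, so $q^\chi N_d=|V_{d+1}|$. The multiplicity of $y$ at $\eta_d$ is $q^{-\chi}v(y\at d)$. So \eqref{lower} and descending induction give $q^\chi N_d\ge|V_{d+1}|$ for all $d$. By \eqref{theta}, $\Theta_0$ and $\Theta_*$ have equally many zeros in the disc. For $d\ll0$, therefore, $N_d$ is also the number of zeros of $\eta\Pi_0^{q-1}$ in $|\eta|<|\eta_d|$, which is $q^{-\chi}$. Thus equality holds at every step of the induction. This means that \eqref{lower} is an equality and that $y$ has no further zeros except $\eta=0$. Factoring $x$ on the closed disc $|\eta|\le|\eta_d|$ now gives (2), with $Q=|V_{d+1}|$ and with non-jumps in place of gaps.

It remains to identify the $V_d$. Let the first jump $d_0$ add an element of degree $d_0+\nu$. We claim, for $d\ge d_0$, that $V_d\subset A_{<d+\nu}$ and that $\|x\at d\|^{-1}=|e_{V_d}(z)|$ for $z\in K_\infty$ of degree $d+\nu$. This holds for $d_0$. If it holds for $d$, then $|e_{V_d}|$ takes this value only in degree $d+\nu$, so any element of $V_{d+1}\setminus V_d$ has degree $d+\nu$. On passing to $d+1$, both sides are then multiplied by $|\xi|^{-|V_{d+1}|}$, which proves the claim. Large $d$ gives $\nu=0$. Hence $V_d=A_{<d}$ for all $d$, and (1) follows from the properties of $e\at d/e_{V_d}$ above.
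\end{proof}

Define analytic functions $G_k$ and $Z_{\bs}$ by $Z_\emptyset=1$ and
\[
\sum_{k\ge1}G_kz^{k-1}=\frac x{1-xe(z)},\qquad
Z_{\bs}=\zeta(\bs)-\sum_{l\ge0}\sigma^l(G_{s_1}Z_{\bs'}).
\]
Their values at $\kappa_d$ are $S_d(k)$ and $S_{<d}(\bs)$. We have $Z_{\bs}(0)=\zeta(\bs)$ and
\begin{equation}\label{rec}
\sigma Z_{\bs}-Z_{\bs}=G_{s_1}Z_{\bs'}.
\end{equation}
Give $x$ weight $1$ and $\alpha_i$ weight $q^i-1$. Then $G_k$ is a polynomial of pure weight $k$. So $G_k\in\cF x^k$, and $G_k\at d=O(T^k)$ for $d<0$. For `even' $k$, \eqref{std} shows that $Z_k$ is the coefficient of $z^k$ in $z/e(z)$.

The next lemma is a version for partial sums of the identities in \cite{CNP}.

\begin{lemma}\label{univ}
Let $\bs$ be universal, or `even' of depth one. Then $Z_{\bs}$ is a polynomial over $\F_p$ of pure weight $w$ in the $\alpha_i$, so that $Z_{\bs}\at0=O(T^w)$. Also $\zeta(\bs)\ne0$, and
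\[
Z_{(q-1,(q-1)q,\dotsc,(q-1)q^{m-1})}=(-1)^m\alpha_m.
\]
\end{lemma}

\begin{proof}
The displayed formula follows from $\sigma\alpha_m-\alpha_m=-y\alpha_{m-1}^q$. Let $\sum\beta_i\tau^i$ be the inverse of $e$ under composition. Taking $e(z)$ as the variable in $Z_{q^n-1}=\operatorname{Res}z^{1-q^n}dz/e(z)$ gives $Z_{q^n-1}=\beta_n$. From $\sigma e=(1-y\tau)e$ we get
\[
G_{q^n-1}=\sigma\beta_n-\beta_n=y^{q^{n-1}}\sigma\beta_{n-1}.
\]
It also gives $\sigma B-B=G_{q^n-1}\tau^ne$ for $B=(\sum_{i\ge n}\beta_i\tau^i)e$. As $B$ vanishes at $\kappa_0$, its coefficient of $\tau^{n+m}$ is $(-1)^mZ_{(q^n-1,(q-1)q^n,\dotsc,(q-1)q^{n+m-1})}$. Taking $p$-th powers proves the first assertion.

We also see that $|S_d(q^n-1)|=|x_d|^{(q-1)q^{n-1}}$, which decreases strictly along the non-gaps. Each entry of a universal tuple is a power of $p$ times some $q^n-1$. So the series for $\zeta(\bs)$ has a unique largest term.
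\end{proof}

\section{Digit expansions and estimates}

In this section a \emph{class} is a residue class modulo $q-1$. Call $n\ge1$ \emph{reduced} if its base $q$ digits add up with no carry in base $p$. Equivalently, for each residue modulo $f$, the base $p$ digits of $n$ in those positions have sum less than $p$. These $f$ sums are then determined by the class of $n$. For $1\le\iota<q$, Lucas' theorem gives
\begin{equation}\label{lucas}
\Bigl(\sum_i b_iz^{q^i}\Bigr)^\iota=\sum_n\mathrm m(n)\prod_ib_i^{n_{[i]}}\,z^n,\qquad \mathrm m(n)\in\F_p^\times.
\end{equation}
Here $n$ runs over the reduced integers in the class of $\iota$, and the $n_{[i]}$ are its base $q$ digits.

For $k\ge1$, let $k^-$ be the largest reduced integer $\le k$ in the class of $k$. Let $P$ be the largest power of $p$ dividing $k^-$, which we call its $p$-part. Let $k^*$ be the least multiple of $qP$ exceeding $k^-$. Put $0^-=0$.

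\begin{lemma}\label{star}
\begin{enumerate}
\item The next reduced integer after $k^-$ in its class lies in $[k^*,k^*+q-2]$. Hence $k<k^*$, and $l^-=k^-$ for all $l\in[k^-,k^*)$ in the class. If $k^*$ is in the class, it is reduced.
\item We have $k^*-k^-=tP$ with $1\le t<q$. If $k$ is `even' and $k^-=(q-1)hP$, then $t\equiv h\pmod q$. In that case $k^*-k^-\le k^-/(q-1)$ and $k-k^-<k/q$.
\item If $k$ is `even' and $k<t'P'$, with $t'<q$ and $P'$ a power of $p$, then $k^*\le t'P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P=p^i$, and let $n>k^-$ be reduced and in the same class. At the highest base $p$ position where the two differ, $n$ has the larger digit. So $k^-$ has a nonzero digit in a lower position congruent to it modulo $f$. The position of the difference is thus at least $i+f$, and $n\ge k^*$. Conversely, in $k^-$ move one unit from position $i$ to position $i+f$, and move all other units below position $i+f$ to the congruent positions among $0,\dotsc,f-1$. The result is reduced and lies in the stated interval.

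Part (2) is immediate. In (3), if $qP\le P'$, then $t'P'$ is a multiple of $qP$ exceeding $k^-$. Otherwise $k^*$ is a multiple of $P'$, and $k^*\le k+k/(q-1)<(t'+1)P'$.
\end{proof}

Fix $j\ge0$. A \emph{decomposition} of $k$ is an expression $k=n_1+\dotsb+n_j+r_j$ in which each $n_i$ is reduced or $0$, and each $r_i=k-n_1-\dotsb-n_i$ with $i\ge1$ is `even' and nonnegative. Its \emph{cost} is $r_0+\dotsb+r_j$, where $r_0=k$. The \emph{greedy} decomposition has $n_i=r_{i-1}^-$, and we write $C_j(k)$ for its cost. The next lemma is similar in spirit to Sheats' theorem \cite{S}, but concerns a different set of parts.

\begin{lemma}\label{greedy}
The greedy decomposition is the only one of least cost. For $k\ge1$ we have $C_j(k)<2k$. For `even' $k\ge0$ we have $C_j(k)\le qk/(q-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{star}(2), we have $r_1<(q-1)k/q$, and $r_{i+1}\le r_i/q$ whenever $r_i$ is `even'. This gives the bounds.

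For the first assertion we use induction on $j$. Let $r=k-k^-$, so that $r<(q-1)P$. For any other first part $k^--\Delta$, we must show that $C_{j-1}(r+\Delta)>C_{j-1}(r)$. This is clear if $j=1$, and it follows from the bounds if $\Delta>r/(q-1)$. So assume $j\ge2$ and $\Delta\le r/(q-1)<P$.

The digit sums show that the reduced integer $k^--\Delta$ equals $k^--P+P/q^i$ for some $i\ge1$. With $Q=P/q$, we get $\Delta\ge(q-1)Q$ and $(q-1)^2Q\le r<(q-1)P$. By Lemma~\ref{star}(1), $r^-=(q-1)^2Q$ and $(r+\Delta)^-=(q-1)P$. So the next remainder of $r+\Delta$ is at least $\rho=r-r^-$, and $\rho<(q-1)Q$. Therefore
\[
C_{j-1}(r+\Delta)\ge r+\Delta+\rho>r+q\rho/(q-1)\ge C_{j-1}(r).\qedhere
\]
\end{proof}

Let $c(a,k)\in\F_p$ be the coefficient of $z^{a-1}$ in $(z-z^q)^{k-1}$, for $a,k\ge1$. It vanishes unless $k\le a$ and $k$ is in the class of $a$, and $c(a,a)=1$. Let $a'$ be the least $k$ with $c(a,k)\neq0$. Thus $a'=a$ for $a<q$.

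\begin{lemma}\label{prime}
\begin{enumerate}
\item We have $qa'=a+i$, where $i$ is the least positive `even' integer with $\binom{-a}{i}\ne0$ in $\F_p$. In particular $qa'>a$, $(pa)'=pa'$ and $(q^n-1)'=(q-1)q^{n-1}$.
\item If $k$ is reduced, then $c(a,k)=c(a^-,k)$.
\item Write $a^-=P_0(m_0+qm_1)$, where $P_0$ is its $p$-part and $0<m_0<q$. Then $k=P_0(m_0+m_1)$ is reduced, and $a'\le k\le a^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compare degrees in $t$ in $\sum_{b\in\F_q}(t+b)^{-a}=\sum_kc(a,k)(t-t^q)^{-k}$. For (2), note that $c(a,k)$ is the coefficient of $z^a$ in $(z-z^q)^k/(1-z^{q-1})$, and that only reduced exponents occur in $(z-z^q)^k$. In (3), $k$ is obtained by moving digits of $a^-$ down by $f$ places, so it is reduced. Also $c(a^-,k)=\pm\binom{k-1}{P_0m_1}\ne0$, because $P_0m_0-1$ and $P_0m_1$ add without carry.
\end{proof}

We now return to the deformations. From here on put
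\[
j=\delta-1\ge1,\qquad C=C_j,\qquad \eps=|\xi|^q,\qquad u=T^q,\qquad Y=(1-u)^{1/(q-1)}.
\]
By Proposition~\ref{local},
\[
x\at0\approx Y,\qquad x\at d\approx Yu\quad(1\le d\le j),\qquad x\at\delta\approx Y^q.
\]
Moreover $\|x\at d\|=\eps^d$ for $0\le d\le\delta$, and $\|x\at d\|<\eps^\delta$ for $d>\delta$.

For $d\ge1$ define the $\F_q$-linear series $\tilde e_d$ by $e\at d(z)=\tilde e_d(z-z^q)$. Iterating $\sigma e=(1-y\tau)e$ and using \eqref{std}, we get
\begin{equation}\label{prod}
\tilde e_d=\Bigl((1-y\at d\tau)^{-1}(1-y\at{d+1}\tau)^{-1}\dotsm\Bigr)\Bigl(\dotsm(1-x_{\delta+1}^{q-1}\tau)(1-x_\delta^{q-1}\tau)\Bigr).
\end{equation}
So its coefficient of $\tau^i$ has norm at most $\eps^{\min(d,\delta)(q^i-1)}$. Now $G_a\at d$ is the sum over $k$ of $c(a,k)$ times the coefficient of $z^{k-1}$ in $x\at d/(1-x\at d\tilde e_d(z))$. Call this coefficient $\gamma_k$ when $d=1$. Then
\begin{equation}\label{size}
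G_a\at1=\sum_{k\ge a'}c(a,k)\gamma_k,\qquad
\|G_a\at1\|\le\eps^{a'},\qquad
\|G_a\at d\|\le\eps^{2a'}\quad(d\ge2).
\end{equation}
Also $G_a\at0$ has constant term $1$ and norm $1$, and $\|Z_{\bs}\at d\|\le1$ for all $\bs$ and all $d\ge0$.

Since $e\at1$ vanishes at $1$, the coefficient of $\tau^i$ in $\tilde e_1$ is $-\sum_{l>i}\alpha_l\at1=O(u^{q^i-1})$. Together with $x\at1=O(u)$, this gives the first half of
\begin{equation}\label{order}
\gamma_k=O(u^k),\qquad G_a\at0=1+O(T^a)\quad\text{for `even' }a.
\end{equation}
For the second half, expanding $1/\tilde e_1(z-z^q)$ gives $Z_a\at1=1+O(u^{a'})$, while $Z_a\at0=O(T^a)$.

Let $\bar e=(1-(1-u)\tau)^{-1}(1-\tau)$, and write $z/\bar e(z)=\sum\varphi_k(u)z^k$ with $\varphi_k\in\F_p[u]$. Modulo series of norm less than $1$, \eqref{prod} shows that $e\at0$ is $\bar e$, and that $x_\delta\tilde e_\delta(z/x_\delta)$ is $\bar e$ with $u^q$ in place of $u$. The series $E=Y\bar e(z)$ satisfies $E-E^q=Y(z-z^q)$. Hence
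\begin{equation}\label{E}
E=Yz+\sum_{i\ge1}(-Yu)^{q^{i-1}}z^{q^i},\qquad \frac z{\bar e(z)}=\frac{1-E^{q-1}}{1-z^{q-1}}.
\end{equation}
At $z=1$ the first series converges $u$-adically to $1$. So for `even' $k>0$, \eqref{lucas} gives
\begin{equation}\label{phi}
\varphi_k(u)=\sum_{n>k\text{ reduced, `even'}}\mathrm m(n)\,Y^{n_{[0]}}(-Yu)^{\lfloor n/q\rfloor}.
\end{equation}
By Lemma~\ref{star}(1), $\varphi_k$ has order exactly $k^*/q$ in $u$.

The next result is the key estimate. It says that the deformed power sums at the gap $d=1$ have a large Taylor coefficient of low order.

\begin{proposition}\label{key}
Let $F=\sum c_l\gamma_l$ be a finite sum over $l\ge k$ in the class of $k$, with $c_l\in\F_p$ and $c_k\ne0$. Let $n\ge k$ be reduced and in the same class. Then the coefficient of $u^N$ in $F$ has absolute value at least $\eps^{C(k)}>\eps^{2k}$ for some $N\le n$, unless $q=\delta=2$, $k=3n/4$ and $c_n\ne0$. In that case the same holds for some $N\le3n/2$.
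\end{proposition}

\begin{proof}
Put $E_d=x\at d\tilde e_d(z)$, so that $\tilde e_{d+1}=\tilde e_d\cdot(1-E_d^{q-1})$. Let $\iota\in[1,q-1]$ represent the class. Then
\[
\sum_{l\equiv\iota}\gamma_lz^l=\frac{z\,x\at1E_1^{\iota-1}}{1-E_1^{q-1}}
=E_1^\iota\prod_{d=2}^{j}(1-E_d^{q-1})\cdot\frac z{\tilde e_\delta(z)}.
\]
For $d\le j$, \eqref{prod} shows that the coefficient of $z^{q^i}$ in $E_d$ is $x\at d^{q^i}$ plus terms of smaller norm. By \eqref{lucas}, $\gamma_k$ is therefore a sum over the decompositions of $k$ with $n_1>0$. Each term is $\approx(Yu)^{k-r_j}\varphi_{r_j}(u^q)$. Its norm is $\eps$ raised to the power $\sum_d dn_d+\delta r_j$, and this exponent is the cost. From now on let $n_i,r_i$ refer to the greedy decomposition of $k$. Lemma~\ref{greedy} gives
\begin{equation}\label{lead}
\|\gamma_k\|=\eps^{C(k)},\qquad \gamma_k\approx(Yu)^{k-r_j}\varphi_{r_j}(u^q),
\end{equation}
and similarly for every $\gamma_l$. By \eqref{order}, only the $\gamma_l$ with $l\le N$ affect the coefficient of $u^N$. If $r_j=0$, we take $N=k$.

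Suppose $r_j>0$, and put $M_i=k-r_i+r_i^*$. By Lemma~\ref{star},
\[
n\ge M_0\ge M_1\ge\dotsb\ge M_j>k,
\]
and an integer $l\in[k,M_{i-1})$ in the class has the same first $i$ greedy parts as $k$. Take $N=M_j$. By \eqref{lead}, the coefficient of $u^N$ in $\gamma_k$ has absolute value $\eps^{C(k)}$. If $k<l<M_{j-1}$, then $C(l)>C(k)$. So we are done unless $N=M_{j-1}$ lies in the class and $c_N\gamma_N$ cancels this coefficient to leading order. Assume that this happens.

Let $i\ge1$ be least with $M_{i-1}=N$, and put $\nu=N-k$. The greedy parts of $N$ are $n_1,\dotsc,n_{i-1},r_{i-1}^*$, with nothing left over. So $\gamma_N\approx(Yu)^N$, and the cancellation forces
\[
C(k)=C(N)=\sum_{h<i}(r_h+\nu).
\]
Let $P_h$ be the $p$-part of $n_h$. These decrease strictly, as $(q-1)P_{h+1}\le r_h<(q-1)P_h$. The integer $r_j^*=r_j+\nu$ is `even' and equals $r_{j-1}^*-n_j$. By Lemma~\ref{star}(2) it is $(q-1)P_j$. The first term of \eqref{phi} for $\varphi_{r_j}$ thus contributes a constant multiple of $(Yu)^N$ to \eqref{lead}, and this is what is cancelled. Hence $c_k\gamma_k+c_N\gamma_N$ still has norm $\eps^{C(k)}$, and it is $\approx(Yu)^{k-r_j}\varphi_{(q-1)P_j}(u^q)$. The order of this last series in $u$ is $N'=N+P_j$.

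If $i\ge2$, then $M_{i-2}-N=(r_{i-2}^*-n_{i-1})-r_{i-1}^*$ is a positive multiple of $pP_i$, so that $N'<M_{i-2}\le n$. For any $i$, therefore, each $l\in(N,N']$ in the class has the same first $i-1$ greedy parts as $k$, and $C(l)>C(N)$. So the coefficient of $u^{N'}$ in $F$ has absolute value $\eps^{C(k)}$. This settles the case $i\ge2$.

If $i=1$, then $\nu=r_1+\dotsb+r_j$, while $\nu=r_j^*-r_j\le r_j/(q-1)$. So $q=2$, $j=1$ and $r_1=\nu$. Then $n_1=P_1=2\nu$, and $k=3\nu$, $N=4\nu$, $N'=6\nu$. Either $n\ge8\nu$, or $n=N$ and we are in the stated exception.
\end{proof}

\section{Proofs}

We use Chang's refinement \cite[Thm.~1.2]{Ch} of the Anderson--Brownawell--Papanikolas criterion, together with \cite[Prop.~3.1.3]{ABP}. Let $\theta\in\overline K$ with $|\theta|>1$. Let $\TT$ be the Tate algebra over $\C$ in $t$, and let $^{(-1)}$ take $q$-th roots of coefficients.

\medskip

\noindent{\bf Criterion.} \emph{Let $\Psi\in\TT^m$ satisfy $\Psi^{(-1)}=B\Psi$, where $B$ is a square matrix over $\overline K[t]$ whose determinant is nonzero at $t=0$ and at $t=\theta^{1/q^i}$ for all $i\ge1$. Then $\Psi$ is entire. Every row vector $\rho$ over $\overline K$ with $\rho\Psi(\theta)=0$ is the value at $\theta$ of a row vector $\Lambda$ over $\overline K[t]$ with $\Lambda\Psi=0$.}

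\medskip

We first transfer this to our setting.

\begin{lemma}\label{lift}
Let $\psi\in\cK((\eta))^m$ converge in a punctured neighborhood of $0$ and have its coefficients in a finitely generated subring of $\cK$. Suppose $\psi=\Phi\,\sigma\psi$ with $\Phi\in\mathrm{GL}_m(\cF)$. If for all large $d$ the last entry of $\psi(\eta_d)$ is a $\overline K$-linear combination of the others, then the last entry of $\psi$ is an $\cF$-linear combination of the others.
\end{lemma}

\begin{proof}
Take a common denominator $D=1+O(\eta)$ of $\Phi$ in $\cK\otimes\cK'$. On replacing $\psi$ by $\psi\prod_{l\ge0}\sigma^lD$, we may assume that $\Phi$ has entries in $\cK\otimes\cK'$. Choose a finite extension $K_1\subset\cK$ of $K$, and a finite set $S$ of its places containing the one induced by $K_\infty$. Take them so large that, for the ring $\cA$ of $S$-integers, $\psi$ is defined over $\cA((\eta))$, $\Phi$ is defined over $\cA\otimes\cK'$, and the lowest coefficient of $\det\Phi$ is a unit of $\cA$.

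Choose $t\in\cA$ with poles at all places of $S$ and with $K_1/\F_q(t)$ separable. Let $b_1,b_2,\dotsc$ be a basis of the finite free $\F_q[t]$-module $\cA$. We treat $t$ as a variable, and write $\theta$ for the same element viewed in $K_\infty$. Substituting $\eta=\eta_d$ embeds $\cA((\eta))$ in $\cA\otimes_{\F_q[t]}\TT$, and our equation becomes $\psi^{(-1)}=\Phi^{(-1)}\psi$. By the equation $\psi=\Phi\,\sigma\psi$, the coordinates of the coefficient of $\eta^k$ in $\psi$ have degree $O(\log k)$ in $t$. So the coordinates of $\psi$ are entire and may be evaluated termwise.

Let $M$ be the $\overline K[t]$-module of row vectors $(\cA\otimes_{\F_q}\overline K)^m$, with the semilinear operator $\Lambda\mapsto(\Lambda\Phi)^{(-1)}$. Its determinant is $\mathcal N(t,\eta_d)^{(-1)}$, where $\mathcal N\in\cK'[t]$ is the norm of $\det\Phi$. The lowest coefficient of $\mathcal N$ in $\eta$ lies in $\F_q^\times$. So for large $d$ we have $\mathcal N(0,\eta_d)\ne0$, and $\mathcal N(\theta,\eta_{d'})\ne0$ for all $d'\ge d$. This is the determinant condition of the Criterion. Fix such a $d$.

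Let $\pi_i(\Lambda)\in\TT$ be the $b_i$-coordinate of $\Lambda\psi$, and let $M_i$ be the common kernel of $\pi_1,\dotsc,\pi_i$. Each $M_i$ is a direct summand of $M$ and is stable under the operator. So the determinant on $M_i$ divides the one on $M$. Apply the Criterion to the image under $\pi_i$ of a basis of $M_{i-1}$. It shows that any $\Lambda\in M_{i-1}$ with $\pi_i(\Lambda)(\theta)=0$ is congruent modulo $t-\theta$ to an element of $M_i$.

The ring $(\cA\otimes\overline K)/(t-\theta)$ is a product of copies of $\overline K$, one for each embedding of $K_1$ with $t\mapsto\theta$. Choose $\Lambda\in M$ which reduces to the given relation at the inclusion $K_1\subset K_\infty$, and to $0$ at the other embeddings. Then $\pi_i(\Lambda)(\theta)=0$ for all $i$. After successive changes modulo $t-\theta$, we have $\Lambda\psi=0$, and the last entry of $\Lambda$ is still nonzero.

Finally, $\F_q((\eta))$ is a regular extension of $\cK'$, so it is linearly disjoint from $\overline K$ over $\cK'$. Expanding $\Lambda$ in a basis of $\overline K$ over $\cK'$ gives a relation over $\cA\otimes\cK'$ with nonzero last entry.
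\end{proof}

Call $\bs$, of depth $r\ge2$, \emph{flat} if $s_2,\dotsc,s_r$ are `even' and, for some $\lambda\in\C$ with $|\lambda|\le|\zeta(\bs)|$,
\[
Z_{\bs}\at0-\lambda Z_w\at0=O(T^w),\qquad Z_{(s_i,\dotsc,s_r)}\at0=O(T^{w_i})\quad(2\le i\le r).
\]
If $\bs$ is flat and $r\ge3$, then $\bs'$ is flat. Universal tuples are flat by Lemma~\ref{univ}. The proof of the next result follows the pattern of the genus zero argument in \cite{CPY}.

\begin{proposition}\label{toflat}
Let $\bs$ be zeta-like of depth $r\ge2$, and assume that no multizeta value of smaller depth vanishes. Then $\bs$ is flat.
\end{proposition}

\begin{proof}
Put $L_0=1$, $L=\sum_{l\ge0}\sigma^lG_w$ and
\[
L_i=\sum_{l_1>\dotsb>l_i\ge0}\sigma^{l_1}G_{s_1}\dotsm\sigma^{l_i}G_{s_i}.
\]
These are analytic, and
\begin{equation}\label{tails}
L=\sigma L+G_w,\qquad L_i=\sigma L_i+G_{s_i}\sigma L_{i-1}.
\end{equation}
Hence the column vector
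\[
\psi=(c_*\kappa)^{-w}\bigl(x^{w_1}L_0,\ x^{w_2}L_1,\ \dotsc,\ x^{w_r}L_{r-1},\ L,\ L_r\bigr)
\]
satisfies $\psi=\Phi\,\sigma\psi$ with $\Phi$ triangular and invertible over $\cF$. Any element of $\cF$ has its coefficients in a finitely generated subring of $\cK$. So does $\psi$, because $x/(c_*\kappa)=\prod_{l\ge0}\sigma^l(-\eta x/\sigma x)$. We also have
\[
\zeta(\bs)=\sum_{i=0}^rL_i(\kappa_d)S_{<d}(s_{i+1},\dotsc,s_r),\qquad \zeta(w)=L(\kappa_d)+S_{<d}(w).
\]
So Lemma~\ref{lift} applies, and gives
\begin{equation}\label{funrel}
L_r-RL+\sum_{i=1}^rU_iL_{i-1}=0,\qquad R\in\cF,\quad U_i\in\cF x^{w_i}.
\end{equation}

For $d\ll0$, a fixed nonzero $U\in\cF x^k$ has $v(U\at d)=k$. Also $L_i(\kappa_d)=\zeta(s_1,\dotsc,s_i)$ and $L(\kappa_d)=\zeta(w)$ for $d\le0$. So $R(\eta_d)$ equals $\lambda=\zeta(\bs)/\zeta(w)$ for all $d\ll0$, and hence $R=\lambda$. Insert \eqref{tails} in \eqref{funrel} and subtract the image of \eqref{funrel} under $\sigma$. The result is a relation among the $\sigma L_{i-1}$ with coefficients in $\cF x^{w_i}$. By the non-vanishing assumption, its nonzero terms would have distinct orders $w_i$ in degree $d\ll0$. So all the coefficients vanish. With $U_{r+1}=1$, this says
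\[
\sigma U_1-U_1=G_{s_1}U_2-\lambda G_w,\qquad \sigma U_i-U_i=G_{s_i}U_{i+1}\quad(2\le i\le r).
\]

Now $U_i\at d=O(T^{w_i})$ for $d\ll0$, and $G_k\at d=O(T^k)$ for $d<0$. Induction on $d$ gives $U_i\at0=O(T^{w_i})$. A meromorphic function fixed by $\sigma$ is constant, and $Z_{\bt}$ vanishes at $\kappa_0$ for every nonempty $\bt$. Comparing with \eqref{rec}, we get $U_i=Z_{(s_i,\dotsc,s_r)}$ for $i\ge2$, and $U_1=Z_{\bs}-\lambda Z_w$. For $i\ge2$, the series $U_i\in\kappa^{w_i}\C((\eta))$ has constant term $\zeta(s_i,\dotsc,s_r)\ne0$. So $w_i$ is `even'.
\end{proof}

Let $\bs$ be any tuple of depth at least two, put $a=s_1$, and suppose $\|Z_{\bs'}\at d\|\le B$ for all $d\ge1$. Since $1$ is a gap, $\zeta(\bs)=\sum_{d\ge2}S_d(a)S_{<d}(\bs')$. So \eqref{size} gives
\begin{equation}\label{small}
|\zeta(\bs)|\le\eps^{2a'}B,\qquad \|Z_{\bs}\at1\|\le\eps^{a'}B,\qquad \|Z_{\bs}\at d\|\le\eps^{2a'}B\quad(d\ge2).
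\end{equation}

\begin{lemma}\label{exact}
\begin{enumerate}
\item Let $\bs$ be universal, or `even' of depth one. Then $\|Z_{\bs}\at d\|\le|\xi|^{w_2}$ for $d\ge1$. The lowest term of $Z_{\bs}\at1$ is $cT^{w_2}$ with $|c|=|\xi|^{w_2}$.
\item For $i\ge1$, the lowest term of $\alpha_i\at0$ is $cT^{q^i-1}$ with $|c|=|\xi|^{q^i-1}$, and $\|\alpha_i\at0\|_{<q^i}\le|\xi|^{q^i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear in depth one. Otherwise let $a=s_1$. Then $a'=s_2/q$ is reduced. By \eqref{order} and \eqref{lead}, the lowest term of $G_a\at1$ is $cT^{s_2}$ with $|c|=\eps^{a'}=|\xi|^{s_2}$. Now use induction on the depth, \eqref{small}, and $Z_{\bs}\at1=Z_{\bs}\at2-G_a\at1Z_{\bs'}\at1$. They give the norm bound and the size of the coefficient of $T^{w_2}$. There is no lower term, because $Z_{\bs}\at1=Z_{\bs}\at0+G_a\at0Z_{\bs'}\at0=O(T^{w_2})$.

For (2) we use
\[
y\at0\,\alpha_i\at0^q=\alpha_{i+1}\at0-\alpha_{i+1}\at1.
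\]
By (1), $\alpha_{i+1}\at1$ has order $q^{i+1}-q$ and norm $|\xi|^{q^{i+1}-q}$, attained at its lowest term. As $\alpha_{i+1}\at0=O(T^{q^{i+1}-1})$, the first assertion follows. The same identity shows by induction on $l\ge0$ that $\|\alpha_i\at0\|_{<q^i-q^{-l}}\le|\xi|^{q^i-1}$ for all $i$.
\end{proof}

\begin{proposition}\label{classify}
Every flat tuple is universal.
\end{proposition}

\begin{proof}
Let $\bs$ be flat, and put $a=s_1$ and $b=s_2$. By induction on the depth, $\bs'$ is universal or `even' of depth one.

\emph{Step 1: degree zero.} Work modulo series of norm less than $1$. By \eqref{small}, $\lambda$ vanishes, and so does $Z_{\bt}\at1$ for every $\bt$ of depth at least two. By \eqref{rec},
\[
Z_{\bs}\at0\equiv\pm G_{s_1}\at0\dotsm G_{s_{r-1}}\at0\,\varphi_{s_r}(u).
\]
The right side has order $s_r^*$ in $T$. So flatness gives
\begin{equation}\label{I}
w\le s_r^*.
\end{equation}
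If $r\ge3$, write $\bs'=\mu\cdot(q^n-1,\dotsc,(q-1)q^m)$. Then $s_r^*=\mu q^{m+1}=w_2+\mu$, so $a\le\mu$.

\emph{Step 2: degree one.} Apply \eqref{rec} to $Z_{\bs}\at2-Z_{\bs}\at0$. Flatness, \eqref{small} and Lemma~\ref{exact}(1) give
\begin{equation}\label{mainest}
\bigl\|G_a\at0Z_{\bs'}\at0+G_a\at1Z_{\bs'}\at1\bigr\|_{<w}\le\eps^{2a'}|\xi|^{w_3}.
\end{equation}
The first product is $O(T^{w_2})$. Dividing by $Z_{\bs'}\at1$, with the help of Lemma~\ref{exact}(1), we get $\|G_a\at1\|_{<b}\le\eps^{2a'}$. Let $k=P_0(m_0+m_1)$ be the reduced integer of Lemma~\ref{prime}(3). Proposition~\ref{key} now gives
\begin{equation}\label{II}
b\le qk,
\end{equation}
or else
\begin{equation}\label{exc}
q=\delta=2,\qquad a'=3k/4,\qquad 2k<b\le3k.
\end{equation}
We rule out \eqref{exc} in Step 6, and assume \eqref{II} until then.

\emph{Step 3: comparing the inequalities.} If $r\ge3$, then $\mu(q^n-1)=b\le qa\le q\mu$. So $n=1$ and $b=(q-1)\mu$. Thus $a+b\le b^*$ in every depth. Write $b^-=(q-1)hP$ and $b^*=b^-+tP$ as in Lemma~\ref{star}(2). Then
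\[
(q-1)hP\le b\le qk\le qa^-\le qa\le qtP.
\]
As $h\equiv t\pmod q$ and $t<q$, this forces $h=t$. Next, $qk\ge(q-1)a^-$ reads $m_0\ge q(q-2)m_1$, so $m_1=0$ if $q>2$. For $q=2$ we have $m_1=0$ in any case. Thus $k=a^-=m_0P_0$.

Put $D=hP-a^-$. Then $0\le D\le m_0P_0/(q-1)$ and $D\le hP/q<P$. If $D=0$, then $a=hP$ and $b=b^-$. Suppose $D>0$. Since $D$ is a multiple of $\min(P,P_0)$, we get $D=P_0$ and $m_0=q-1$. So $hP=qP_0$, and $h=1$ because $p\nmid h$. We are left with two cases:
\begin{itemize}
\item[(A)] $a=hP$ and $b=(q-1)a$, with $h<q$;
\item[(B)] $a$ is `even', $a^-=k=(q-1)P/q\le a<P$, and $b=(q-1)P$.
\end{itemize}
If $r\ge3$, then in both cases $h=1$ and $\bs'=P\cdot(q-1,\dotsc,(q-1)q^{r-2})$.

\emph{Step 4: case (A) is impossible.} Here $Z_{\bs'}=\pm\alpha_1^a$ if $r=2$, as one sees by expanding $z/e(z)$, and $Z_{\bs'}=\pm\alpha_{r-1}^P$ if $r\ge3$. By Lemma~\ref{exact}(2), the coefficient of $T^{w_2}$ in $G_a\at0Z_{\bs'}\at0$ has absolute value $|\xi|^{w_2}$. But $a'=a$, so the other product in \eqref{mainest} has norm at most $\eps^a|\xi|^{w_3}=|\xi|^w$. The right side of \eqref{mainest} is smaller still. This is a contradiction.

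\emph{Step 5: case (B) gives a universal tuple.} The tuple $(k,s_2,\dotsc,s_r)$ is universal, so \eqref{mainest} holds for it too. We have $k'=k\ge a'$ and $G_k\at1=\gamma_k$. By \eqref{order}, $G_a\at0-G_k\at0=O(T^k)$. Subtracting the two instances of \eqref{mainest} and dividing by $Z_{\bs'}\at1$, we get
\[
\|G_a\at1-\gamma_k\|_{<k+b}\le\eps^{2a'}.
\]
By Lemma~\ref{prime}(2), $c(a,k)=1$, so $\gamma_k$ does not occur in this difference. Since $b=qk$, Proposition~\ref{key} shows that $a'<k$ is impossible. Hence $qa'=(q-1)P$.

Write $a=P-\nu$, with $0<\nu<P$. In $\Z_p$ we have $-a=\nu+(q-1)P+(q-1)qP+\dotsb$. Let $\nu_1$ be a power of $p$ occurring in the base $p$ expansion of $\nu$. Choose $0\le l\le q-2$ with $\nu_1+lP$ `even'. By Lemma~\ref{prime}(1),
\[
(q-1)P=qa'\le P-\nu+\nu_1+lP.
\]
So $\nu=\nu_1$. As $a$ is `even', $P/\nu$ is a power of $q$. Therefore $\bs$ is universal.

\emph{Step 6: \eqref{exc} is impossible.} Here $k=a^-$ is a power of $2$, and $a>k$ since $a'\ne k$. If $r\ge3$, then $\mu\ge2k$, so $b=\mu(2^n-1)$ cannot lie in $(2k,3k]$. Thus $r=2$. Put $P=2k\ge8$ and $b=P+\rho$. By \eqref{I} we have $w\le2P$, so $0<\rho<P/2$ and $\rho'\le\rho^-\le P/4$. Put
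\[
\eps_1=\eps^{3\rho'/2}\ge\eps^{3P/8}=\eps^{a'}.
\]
Then \eqref{mainest} gives $\|Z_b\at0\|_{<w}\le\eps_1$. Since $Z_P=\alpha_1^P$, Lemma~\ref{exact}(2) gives $\|Z_P\at0\|_{<w}\le\eps_1$ as well.

Put $D_l=Z_l\at1-1$ for $l\ge1$, and $D_0=0$. By \eqref{size}, $\|D_l\|\le\eps^{l'}$ and $\|D_l-G_l\at1\|\le\eps^{2l'}$. For $q=2$ we have $z/e=(1+xe)\,z/\sigma e$. Hence
\[
Z_b\at0-Z_P\at0=D_b-D_P+\sum_{2^i\le P}(x\alpha_i)\at0\,(D_{b-2^i}-D_{P-2^i}).
\]
The term with $2^i=P$ is $WD_\rho$, where $W=(x\alpha_i)\at0$. In every other term the index $l$ satisfies $l=P/2$, $l\ge3P/4$ or $l\ge P/2+\rho$. In each case $l'\ge3\rho'/2$ by Lemma~\ref{prime}(1). So $\|WD_\rho\|_{<w}\le\eps_1$.

By Lemma~\ref{exact}(2), $\|W\|_{<P}\le|\xi|^{P-1}\le\eps_1$. By \eqref{E}, the coefficient of $T^P$ in $W$ has absolute value $1=\|W\|$. Therefore $\|D_\rho\|_{<w-P}\le\eps_1$, and so
\[
\|G_\rho\at1\|_{<a+\rho}\le\eps_1.
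\]
On the other hand, apply Proposition~\ref{key} to $G_\rho\at1$ with $n=\rho^-$. It gives a coefficient of absolute value at least $\eps^{C(\rho')}$, at an exponent of $T$ which is at most $3\rho^-\le P/2+\rho<a+\rho$. Since $j=1$, we have $C(\rho')=2\rho'-(\rho')^-<3\rho'/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $r\ge2$ that zeta-like tuples of depth $r$ are universal, and that no multizeta value of depth $r$ vanishes. The values of depth one are nonzero. So the first statement follows from the induction hypothesis and Propositions~\ref{toflat} and~\ref{classify}. A tuple with $\zeta(\bs)=0$ would be zeta-like, hence universal, contrary to Lemma~\ref{univ}. This completes the induction.

Thus (1) implies (4). By \cite{CNP}, (4) implies (3), and it implies (2) because the weight is `even'. Clearly (3) implies (1).

To see that (2) implies (1), it suffices to show that an eulerian tuple has `even' weight. The constant term of $Z_{q-1}\in\cF x^{q-1}$ is $\zeta(q-1)$, so $c_*/\tilde\pi$ is algebraic. Replace the entry $(c_*\kappa)^{-w}L$ of the vector $\psi$ above by $1$. Lemma~\ref{lift} then gives \eqref{funrel} with $(c_*\kappa)^w$ in place of $L$. Hence $R(\eta_d)(c_*\kappa_d)^w=\zeta(\bs)\ne0$ for all $d\ll0$. So $R^{q-1}\eta^w$ is a nonzero constant, and $w$ is `even'.
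\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainII}]
The condition says that $Z_{\bs}\in\cF x^w$. It holds in the stated cases by Lemma~\ref{univ} and Proposition~\ref{interp}. Conversely, suppose it holds. Then $w$ is `even', since $Z_{\bs}(0)\ne0$. This settles depth one. In higher depth, \eqref{rec} shows successively that $U_i=Z_{(s_i,\dotsc,s_r)}$ lies in $\cF x^{w_i}$ for all $i$. The last paragraph of the proof of Proposition~\ref{toflat}, with $\lambda=0$, shows that $\bs$ is flat. By Proposition~\ref{classify} it is universal.
\end{proof}

{\bf Remarks} The proof shows where the other genus zero examples of \cite{LT1} are lost. The tuple $(1,q^2-1)$, and the tuple $(3,5)$ for $q=2$, violate \eqref{II}. The tuples $(1,q-1)$, $(q-1,(q-1)^2)$ and $(1,q-1,(q-1)q,\dotsc,(q-1)q^n)$ satisfy both inequalities but fall under case (A). Both obstructions come from the gap at $d=1$, which every curve of positive genus has. This is why the answer is the same for all of them.

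\begin{thebibliography}{IKLNP}

\bibitem[A]{A} G.~W. Anderson, \emph{Rank one elliptic $A$-modules and $A$-harmonic series}, Duke Math. J. \textbf{73} (1994), 491--542.

\bibitem[ABP]{ABP} G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. \textbf{160} (2004), 237--313.

\bibitem[AT]{AT} G.~W. Anderson and D.~S. Thakur, \emph{Multizeta values for $\F_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. (2009), 2038--2055.

\bibitem[Ch]{Ch} C.-Y. Chang, \emph{A note on a refined version of Anderson--Brownawell--Papanikolas criterion}, J. Number Theory \textbf{129} (2009), 729--738.

\bibitem[CCM]{CCM} C.-Y. Chang, Y.-T. Chen and Y. Mishiba, \emph{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023), e26.

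\bibitem[CPY]{CPY} C.-Y. Chang, M.~A. Papanikolas and J. Yu, \emph{An effective criterion for Eulerian multizeta values in positive characteristic}, J. Eur. Math. Soc. \textbf{21} (2019), 405--440.

\bibitem[Che]{Che} H.-J. Chen, \emph{Anderson--Thakur polynomials and multizeta values in positive characteristic}, Asian J. Math. \textbf{21} (2017); arXiv:1506.06463.

\bibitem[CNP]{CNP} K. Chung, T. Ngo Dac and F. Pellarin, \emph{Universal families of Eulerian multiple zeta values in positive characteristic}, Adv. Math. \textbf{422} (2023); arXiv:2111.06973.

\bibitem[G]{G} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[IKLNP]{IKLNP} B.-H. Im, H. Kim, K.~N. Le, T. Ngo Dac and L.~H. Pham, \emph{Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024), e18.

\bibitem[LT1]{LT1} J.~A. Lara Rodr\'iguez and D.~S. Thakur, \emph{Zeta-like multizeta values for $\F_q[t]$}, Indian J. Pure Appl. Math. \textbf{45} (2014), 787--801.

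\bibitem[LT2]{LT2} J.~A. Lara Rodr\'iguez and D.~S. Thakur, \emph{Zeta-like multizeta values for higher genus curves}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021); arXiv:2003.12910.

\bibitem[M]{M} D. Matsuzuki, \emph{Non-vanishing of multiple zeta values for higher genus curves over finite fields}, J. Number Theory \textbf{262} (2024), 607--617.

\bibitem[SS]{SS} J. Sahoo and B. Samanta, \emph{Vanishing of multiple zeta values over global function fields}, arXiv:2612.09068.

\bibitem[S]{S} J.~T. Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\F_q[T]$}, J. Number Theory \textbf{71} (1998), 121--157.

\bibitem[T92]{T92} D.~S. Thakur, \emph{Drinfeld modules and arithmetic in the function fields}, Int. Math. Res. Not. (1992), 185--197.

\bibitem[T93]{T93} D.~S. Thakur, \emph{Shtukas and Jacobi sums}, Invent. Math. \textbf{111} (1993), 557--570.

\bibitem[T]{T} D.~S. Thakur, \emph{Function field arithmetic}, World Scientific, 2004.

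\end{thebibliography}

\end{document}
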